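\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\an}[1]{\|#1\|_{\mathcal{A}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quotients of Schur-Agler inner functions]{Rational inner
  functions are quotients of Schur-Agler inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any number of variables, every rational inner function on the
polydisk is a quotient of two inner functions in the Schur-Agler
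class.  In four or more variables the denominator cannot always be a
monomial, even for a matrix-valued function that is holomorphic on the
closed polydisk.  This answers two questions of Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman.  We also find all
multidegrees that force a rational inner function into the Schur-Agler
class: beyond the bidisk, $(n,1,1)$ is the only one.
\end{abstract}

\maketitle

\section{Prologue}

Let $F$ be a scalar or matrix-valued holomorphic function on the
polydisk $\D^d$.  Its \emph{Agler norm} is
\[
\an{F} = \sup_T \|F(T_1,\dots,T_d)\|,
\]
where $T$ runs over commuting tuples of strict contractions on Hilbert
space.  The \emph{Schur class} is defined by $\|F\|_\infty\le 1$, and
the \emph{Schur-Agler class} $\SA$ by $\an{F}\le 1$.  The two classes
agree for $d\le 2$ \cite{An} and differ for $d\ge 3$ \cite{Va}.  Recent
estimates for the Agler norm can be found in \cite{Ha}, \cite{HW}.

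Knese \cite{K2} proposed to compare the classes through rational inner
functions.  Building on work of Kummert \cite{Ku}, he showed that on
the tridisk a low enough degree forces such a function into $\SA$, and
that in certain higher degrees a monomial factor will put it there.
Two questions grow out of this.
\begin{quote}
Which degrees force a rational inner function into $\SA$?  In the
other degrees, is there always an inner factor that puts it there?
\end{quote}
We answer both, in every dimension.  Boundary singularities and matrix
values are allowed in the second question, and each of them turns out
to change the kind of factor that is needed.

\section{Multiplying into the Schur-Agler class}

Write $\T$ for the unit circle and $\mbf{1}=(1,\dots,1)$, so that
$z^{\mbf{1}}=z_1\cdots z_d$.  A Schur function with square matrix
values is \emph{inner} if its radial limits are unitary almost
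everywhere on $\T^d$.  We call a rational function \emph{regular} if
it is holomorphic near $\cD^d$.

If $p$ has degree at most $\mbf{n}=(n_1,\dots,n_d)$, set
\[
\tilde p(z)=z^{\mbf{n}}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}.
\]
When $p$ has no zeros in $\D^d$, we say that $\tilde p/p$ is a
rational inner function of \emph{degree at most $\mbf{n}$}.  All scalar
rational inner functions have this form \cite[Theorem 5.2.5]{Ru}.
Our starting point is the following.

\begin{theorem}[\cite{K2}]\label{knese}
Suppose $p$ has no zeros on $\cD^3$.  If $p$ has degree $(n,1,1)$,
then $\tilde p/p\in\SA$.  If $p$ has degree at most $(n,m,1)$, then
$z_1^rz_2^s\,\tilde p/p\in\SA$ for some $r,s\ge 0$.
\end{theorem}

Knese asked for a $p$ of degree $(n,m,1)$ for which the monomial is
needed.  An example of degree $(3,3,3)$ lying outside $\SA$ was given
later in \cite{GKW}, and the second half of Theorem \ref{knese} was
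extended to all degrees and dimensions.

\begin{theorem}[\cite{G2}]\label{gkvw}
Every regular scalar rational inner function on $\D^d$ has a monomial
multiple in $\SA$.
\end{theorem}

The paper \cite{G2}, which treats more general domains, ends by asking
whether regularity can be dropped and whether the result holds for
matrix-valued functions.  Our first theorem removes both restrictions,
with an inner function in place of the monomial.

\begin{theorem}\label{inner}
Let $F$ be a matrix-valued Schur function on $\D^d$.  Suppose $qF$ has
an absolutely convergent Taylor series for some nonzero scalar
polynomial $q$, as happens whenever $F$ is rational.  Then there is a
scalar inner function $\chi$ such that $\chi$ and $\chi F$ both belong
to $\SA$.

In particular, every rational inner function on $\D^d$ is a quotient
of two inner functions in $\SA$.
\end{theorem}

We do not claim that $\chi$ is rational.  In the absence of boundary
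singularities it can be chosen so.

\begin{theorem}\label{regular}
Let $\Theta$ be a regular matrix-valued rational inner function on
$\D^d$.  There is a regular scalar rational inner function
$\chi\in\SA$ such that $\chi\Theta\in\SA$.
\end{theorem}

Theorems \ref{gkvw}, \ref{regular} and \ref{inner} use three
increasingly general kinds of factor.  Each enlargement is necessary,
so both questions from \cite{G2} have a negative answer.

\begin{theorem}\label{sharp}
Let $d\ge 4$.
\begin{enumerate}
\item[(a)] There is a scalar rational inner function $\Phi$ on $\D^d$
  such that $\chi\Phi\notin\SA$ for every inner function $\chi$ that
  is continuous on $\cD^d$.
\item[(b)] There is a regular $3\times3$ rational inner function
  $\Theta$ on $\D^d$ with no monomial multiple in $\SA$.
\end{enumerate}
\end{theorem}

In (b) the norms $\an{z^{N\mbf{1}}\Theta}$ decrease to $1$, by Lemma
\ref{high} below, but never reach it.  The obstruction is algebraic,
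and it sits at a point outside the closed polydisk.

Finally, we decide when no factor is needed.  The result is an
analogue of Hilbert's list of the cases in which every nonnegative
form is a sum of squares \cite{Hi}.

\begin{theorem}\label{degrees}
Let $d\ge3$ and let $\mbf{n}$ have $d$ positive entries.  Every scalar
rational inner function of degree at most $\mbf{n}$ lies in $\SA$ if
and only if $d=3$ and $\mbf{n}$ is a permutation of some $(n,1,1)$.
For every other $\mbf{n}$, the polynomials $p$ of degree at most
$\mbf{n}$ with no zeros on $\cD^d$ and $\tilde p/p\notin\SA$ form a
nonempty open set.

Moreover, for every $N$ there is a $p$ of degree at most $(2,2,1)$,
with no zeros on $\cD^3$, such that
$z^{N\mbf{1}}\tilde p/p\notin\SA$.
\end{theorem}

This supplies the examples requested in \cite{K2}.  It also shows that
the exponents in Theorem \ref{knese} admit no bound in terms of the
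degree.

\section{Preliminary results}

It follows from the definition that $\SA$ is closed under products and
pointwise limits.  It is also closed under fixing a variable and under
composing each variable with an automorphism of $\D$.  By Agler's
theorem \cite{Ag}, each $F\in\SA$ has a decomposition
\begin{equation}\label{agler}
I-F(w)^*F(z)=\sum_{j=1}^d(1-z_j\bar w_j)E_j(w)^*E_j(z),
\end{equation}
where the $E_j$ are holomorphic and their values are operators into a
Hilbert space.  The next lemma comes from the averaging argument of
\cite{CW}, \cite{K1}.

\begin{lemma}\label{poly}
Let $F$ be a rational inner function satisfying \eqref{agler}.  If $x$
and $Fx$ are both vector polynomials, then each $E_jx$ is a
polynomial.
\end{lemma}

\begin{proof}
Write $E_jx=\sum_\alpha c_{j,\alpha}z^\alpha$.  By \eqref{agler}, the
mean of $\|x\|^2-\|Fx\|^2$ over $r\T^d$ is
$(1-r^2)\sum_{j,\alpha}\|c_{j,\alpha}\|^2r^{2|\alpha|}$.  This mean is
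a polynomial in $r^2$ vanishing at $r=1$.  So only finitely many
$c_{j,\alpha}$ are nonzero.
\end{proof}

For scalar functions we need the degrees as well.

\begin{theorem}[\cite{K1}]\label{bounds}
Suppose $p$ has degree at most $\mbf{n}$, has no zeros in $\D^d$, and
$\tilde p/p\in\SA$.  Then
\[
|p|^2-|\tilde p|^2=\sum_{j=1}^d(1-|z_j|^2)K_j,
\]
where each $K_j$ is a sum of squared moduli of polynomials of degree
at most $\mbf{n}$.
\end{theorem}

A \emph{finite realization} of $F$ is a formula
\[
F(z)=A+BZ(I-DZ)^{-1}C,\qquad Z=z_1I_{k_1}\oplus\dots\oplus z_dI_{k_d}.
\]
It is called contractive or unitary when the matrix
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is.  A
contractive realization implies $F\in\SA$, and a unitary one implies
in addition that $F$ is inner.

\begin{theorem}\label{tools}
{\rm(i) (\cite{G1})} A regular rational matrix function with
$\an{F}<1$ has a finite contractive realization.

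{\rm(ii) (\cite[Section 4]{GKW})} If a square matrix function belongs
to $\SA$, so do all of its compound matrices, including its
determinant.
\end{theorem}

The main tool for Theorem \ref{inner} says that a term of very high
frequency affects the Agler norm only through its size on the torus.
Estimates in the spirit of the case $G=0$ appear in \cite{Ha}.

\begin{lemma}\label{high}
Let $G,H$ be matrix functions of the same size with absolutely
convergent Taylor series.  Then
\[
\limsup_{N\to\infty}\an{G+z^{N\mbf{1}}H}\le
\max\Big\{\an{G},\ \max_{\T^d}\big(\|G\|+\|H\|\big)\Big\}.
\]
\end{lemma}

\begin{proof}
By absolute convergence, the Agler norms involved may be computed with
contractions that are not strict.

A \emph{delayed system} $\sigma=(T,S)$ will mean commuting
contractions $T_1,\dots,T_d$, together with contractions
$S_0,S_1,\dots$ that commute with every $T_j$ and satisfy
\[
S_k=PS_{k+1},\qquad P=T_1\cdots T_d.
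\]
The adjoints form another delayed system $\sigma^*$.  Put
\[
\Lambda(\sigma)=G(T)+H(T)(I\otimes S_0).
\]

For each $N$ choose a tuple $T^{(N)}$ that attains
$\an{G+z^{N\mbf{1}}H}$ to within $1/N$, and let $P_N$ be the product of
its entries.  Take the Hilbert space ultraproduct along a free
ultrafilter on which these norms tend to their upper limit.  The
operators $T_j=(T_j^{(N)})_N$ and $S_k=(P_N^{\max(N-k,0)})_N$ form a
delayed system $\sigma$, and $\|\Lambda(\sigma)\|$ equals that upper
limit.  So it suffices to bound $\|\Lambda(\sigma)\|$ for an arbitrary
delayed system on a Hilbert space $\mc{H}$.  We use Sz.-Nagy's
construction of the unitary asymptote.

\begin{claim}
There is a delayed system $(T^0\oplus U,\hat S)$ on a space
$\mc{H}_0\oplus\mc{U}$ and an isometry
$\iota:\mc{H}\to\mc{H}_0\oplus\mc{U}$ intertwining the two systems,
with the following properties.
\begin{enumerate}
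\item The $U_j$ are unitary, and every $\hat S_k$ vanishes on
  $\mc{H}_0$.
\item The range of $\hat S_0$ lies in the closed span of the spaces
  $\iota S_k\mc{H}$.
\item If $\|P^mx\|=\|x\|$ for all $m$, then $\iota x\in\mc{U}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Define two Hilbertian seminorms by
\[
|x|_1=\lim_m\|P^mx\|,\qquad |x|_0^2=\|x\|^2-|x|_1^2.
\]
Since $|x|_1=|Px|_1\le|T_jx|_1\le|x|_1$, each $T_j$ is isometric for
$|\cdot|_1$, and therefore contractive for $|\cdot|_0$.  Let
$\mc{H}_0,\mc{H}_1$ be the Hausdorff completions, with quotient maps
$x\mapsto[x]_0,[x]_1$.  Then $T$ induces commuting contractions $T^0$
on $\mc{H}_0$ and commuting isometries on $\mc{H}_1$.  Let $U$, acting
on $\mc{U}$, be the minimal commuting unitary extension of the latter
\cite[Section I.6]{SF}.  With $W=U_1\cdots U_d$, the spaces
$W^{-m}\mc{H}_1$ increase to a dense subspace of $\mc{U}$.

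Set $\iota x=[x]_0\oplus[x]_1$.  From $S_k=S_{k+m}P^m$ we get
$\|S_kx\|\le|x|_1$.  Hence the formulas
\[
\hat S_k|_{\mc{H}_0}=0,\qquad \hat S_kW^{-m}[x]_1=\iota S_{k+m}x
\]
define contractions.  They are consistent for different $m$ because
$S_{k+m+1}P=S_{k+m}$.  Applying both sides to $\mc{H}_0$ and to the
vectors $W^{-m}[x]_1$ shows that $\hat S_k$ commutes with
$T_j^0\oplus U_j$ and that the delay relation holds.  Also
$\hat S_k\iota=\iota S_k$.  Properties (1)--(3) are immediate.
\end{proof}

Let $\sigma_1$ be the system given by the Claim, on
$\mc{H}_0\oplus\mc{U}$.  Apply the Claim again, now to $\sigma_1^*$,
and call the resulting system $\sigma_2^*$, on
$\mc{K}_0\oplus\mc{V}$.  Then $\Lambda(\sigma)$ is a restriction of
$\Lambda(\sigma_1)$, and $\Lambda(\sigma_1)^*$ is a restriction of
$\Lambda(\sigma_2)^*$.  Thus
$\|\Lambda(\sigma)\|\le\|\Lambda(\sigma_2)\|$.

By (1), each $\hat S_k^*$ has range in $\mc{U}$.  By (3), the second
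embedding carries $\mc{U}$ into $\mc{V}$.  So by (1) and (2), the
zeroth delay operator of $\sigma_2^*$ vanishes on $\mc{K}_0$ and has
range in $\mc{V}$.  It follows that
\[
\Lambda(\sigma_2)=G(R)\oplus\big(G(V)+H(V)(I\otimes X)\big),
\]
where $R$ is a tuple of commuting contractions, $V$ is a tuple of
commuting unitaries, and $X$ is a contraction commuting with $V$.

The first summand has norm at most $\an{G}$.  The operator $X$ commutes
with the spectral projections of $V$.  On the spectral subspace of a
Borel set $E\subset\T^d$, the second summand therefore has norm at most
$\sup_E\|G\|+\sup_E\|H\|$.  Partitioning $\T^d$ into small sets
completes the proof.
\end{proof}

\section{Proof of Theorems \ref{inner} and \ref{regular}}

For Theorem \ref{inner} we raise the modulus of $\chi$ by adding terms
of higher and higher frequency, as in Aleksandrov's construction of
inner functions in the ball \cite{Al}.  Lemma \ref{high} keeps the
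process inside $\SA$.

\begin{proof}[Proof of Theorem \ref{inner}]
Let $F_1=1\oplus F$.  If $f$ is a polynomial divisible by $q$, then
$fF_1$ has an absolutely convergent Taylor series, and
$\|fF_1\|=|f|$ on $\cD^d$ by continuity.  Let $\|\cdot\|_2$ be the norm
of $L^2(\T^d)$ for normalized measure.  We construct polynomials
$\chi_0=0,\chi_1,\chi_2,\dots$, all divisible by $q$, such that
\begin{enumerate}
\item $\an{\chi_kF_1}<1$;
\item every monomial of $\chi_{k+1}-\chi_k$ has larger total degree
  than every monomial of $\chi_k$;
\item $\|\chi_{k+1}-\chi_k\|_2\ge\frac12\big\|1-|\chi_k|\big\|_2$.
\end{enumerate}

Suppose $\chi_k$ is given.  By (1), $\rho=1-|\chi_k|$ is positive on
$\T^d$.  Since $q\ne0$ almost everywhere on $\T^d$, the function
$\frac34\rho|q|/(|q|+\delta)$ tends to $\frac34\rho$ in $L^2$ as
$\delta\downarrow0$.  Fix a small $\delta$, approximate
$\frac34\rho/(|q|+\delta)$ uniformly by a trigonometric polynomial, and
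multiply by a monomial.  This gives a polynomial $h$ with
\[
|qh|<\rho\ \text{ on }\T^d,\qquad \|qh\|_2\ge\tfrac12\|\rho\|_2.
\]
Set $\chi_{k+1}=\chi_k+z^{N\mbf{1}}qh$.  Then (3) holds, and (2) holds
for large $N$.  Lemma \ref{high}, applied to $G=\chi_kF_1$ and
$H=qhF_1$, gives (1) for large $N$.

The differences $\chi_{k+1}-\chi_k$ are orthogonal by (2), and
$\|\chi_k\|_2\le1$.  So $\chi_k$ converges in $H^2(\D^d)$ to some
$\chi$.  By (3), $|\chi|=1$ almost everywhere on $\T^d$.  The
convergence is also pointwise in $\D^d$, so (1) gives
$\chi\oplus\chi F\in\SA$.  In particular $\chi$ is bounded, and hence
inner.
\end{proof}

For Theorem \ref{regular} we start from a small multiple of $\Theta$
and enlarge it by a product of reflections.  The device is borrowed
from quantum computing, where it is called oblivious amplitude
amplification \cite{BC}.  It requires the inverse of an inner function,
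for which we substitute the adjugate.

\begin{proof}[Proof of Theorem \ref{regular}]
Let $\Theta$ have size $k\times k$.  Choose $r<1$ so that $\Theta(z/r)$
is still regular, and hence has finite Agler norm.  Choose an integer
$m\ge1$ so large that, with $\theta=\pi/(4m+2)$, the function
$\sin\theta\cdot\Theta(z/r)$ has Agler norm less than $1$.  Apply
Theorem \ref{tools}(i) and replace $z$ by $rz$.  We obtain a finite
contractive realization of $\sin\theta\cdot\Theta$ with $\|D\|<1$.

Dilate the realization matrix to a finite unitary matrix, and regard
the added dimensions as inputs and outputs, so that $D$ is unchanged.
The result realizes a regular inner function $\Xi\in\SA$, say of size
$n\times n$, with
\[
J^*\Xi J=\sin\theta\cdot\Theta
\]
for a constant isometry $J:\C^k\to\C^n$.  Transposing the realization
shows that $\Xi^t\in\SA$.  Up to signs and ordering, $\adj\Xi$ is the
$(n-1)$st compound of $\Xi^t$.  So $\adj\Xi$ and $\det\Xi$ belong to
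$\SA$ by Theorem \ref{tools}(ii).

Let $R=2JJ^*-I$, and fix a point of $\T^d$.  At that point
\[
\Xi J=\sin\theta\cdot X+\cos\theta\cdot Y,\qquad X=J\Theta,
\]
where $X,Y$ are isometries and $J^*Y=0$.  Put
$W_\alpha=\sin\alpha\cdot X+\cos\alpha\cdot Y$.  Then
$W_\alpha^*W_\beta=\cos(\alpha-\beta)I$, and therefore
\[
RW_\alpha=-W_{-\alpha},\qquad
\Xi R\,\Xi^*W_\beta=(2W_\theta W_\theta^*-I)W_\beta=W_{2\theta-\beta}.
\]
Consequently
$(\Xi R\,\Xi^*R)^m\Xi J=(-1)^mW_{(2m+1)\theta}=(-1)^mJ\Theta$.  Since
$\adj\Xi=(\det\Xi)\,\Xi^*$ on $\T^d$, we get
\[
(\det\Xi)^m\,\Theta=(-1)^mJ^*\big(\Xi R\,(\adj\Xi)R\big)^m\,\Xi J
\]
on $\T^d$, and so on $\D^d$.  Every factor on the right is in $\SA$.
Take $\chi=(\det\Xi)^m$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

It is enough to treat $d=4$.  The same examples work for larger $d$,
since extra variables can be fixed and then sent to $1$.

\subsection*{Part (a)}
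Let $g$ be a regular rational inner function on $\D^3$ that is not in
$\SA$.  One can take the example of \cite{GKW}, or one of those
constructed in the next section.  Consider the inner function
\[
\psi_w(\lambda)=\frac{2\lambda w-\lambda-w}{2-\lambda-w}
\]
of $(\lambda,w)\in\D^2$, and set
\[
\Phi(z,w)=g\big(\psi_w(z_1),\psi_w(z_2),\psi_w(z_3)\big).
\]
This is a rational inner function on $\D^4$.  For $w\in\T$ with
$w\ne1$, the map $\psi_w$ is an automorphism of $\D$, with inverse
\[
\psi_w^{-1}(\lambda)=\frac{(2-w)\lambda+w}{\lambda+2w-1}.
\]
As $w\to1$, these inverses tend to the constant $1$ on $\D$.

\begin{claim}\label{slice}
Let $\chi$ be an inner function that is continuous on $\cD^4$.  Then
$\chi(\cdot,w)\Phi(\cdot,w)\notin\SA$ for all $w\in\T\setminus\{1\}$
sufficiently close to $1$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, composing with automorphisms shows that
\[
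\chi\big(\psi_w^{-1}(z_1),\psi_w^{-1}(z_2),\psi_w^{-1}(z_3),w\big)\,g(z)
\]
is in $\SA$ along a sequence $w\to1$.  The limit is $\chi(\mbf{1})g$
and $|\chi(\mbf{1})|=1$.  This contradicts $g\notin\SA$.
\end{proof}

If $\chi\Phi$ were in $\SA$, then so would be its slices at $w\in\D$,
and by radial limits its slices at $w\in\T\setminus\{1\}$.  The Claim
rules this out.

\subsection*{Part (b)}
For $j=1,2,3$ let $v_j=3+z_j+z_j^{-1}$, and put $v=(v_1,v_2,v_3)^t$.
Define
\[
S=i\begin{bmatrix}0&-v_3&v_2\\v_3&0&-v_1\\-v_2&v_1&0\end{bmatrix},
\qquad \Gamma=\frac{S+S^2}{100},\qquad C=I-\Gamma .
\]
We have $Sv=0$ and $v^tS=0$ identically.  On the torus $v$ is real,
$\sqrt3\le\|v\|\le5\sqrt3$, and $S$ is Hermitian with eigenvalues
$0,\pm\|v\|$.  So there $C$ is Hermitian, with eigenvalue $1$ on $v$
and two eigenvalues in $(0,1)$.

Let $m$ be the monomial $(z_1z_2z_3)^3z_4$, and set
\[
\Theta=m\,(mI-C)(I-mC)^{-1}.
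\]
Since $(z_1z_2z_3)^2C$ is a polynomial, the maximum principle gives
$\|mC\|\le|z^{\mbf{1}}|$ on $\cD^4$.  Hence $\Theta$ is holomorphic at
every point of $\cD^4\setminus\T^4$.  Near $\T^4$, the idempotent
$\Pi=vv^t/(v^tv)$ is holomorphic, and $C\Pi=\Pi C=\Pi$.  With
$C_0=C-\Pi$ we have
\[
\Theta=-m\Pi+m(I-\Pi)(mI-C_0)(I-mC_0)^{-1}.
\]
On $\T^4$ the matrix $C_0$ is Hermitian with norm less than $1$.  The
formula therefore shows that $\Theta$ is holomorphic near $\T^4$ and
unitary on it.  So $\Theta$ is a regular rational inner function.

Suppose $F=\mu\Theta\in\SA$ for a monomial $\mu$, and take a
decomposition \eqref{agler}.  The functions
\[
A=I-mC,\qquad B=\mu m(mI-C),\qquad x=z_1z_2z_3\,v
\]
are polynomials, with $FA=B$ and $Fx=-\mu mx$.  By Lemma \ref{poly},
$L_j=E_jA$ and $\ell_j=E_jx$ are polynomials.  Write $s=1-m$.  Since
$Ax=sx$, we have
\begin{equation}\label{syz}
z_1z_2z_3\,L_jv=s\,\ell_j .
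\end{equation}
Also, \eqref{agler} becomes the polynomial identity
\begin{equation}\label{AB}
A(w)^*A(z)-B(w)^*B(z)=\sum_{j=1}^4(1-z_j\bar w_j)L_j(w)^*L_j(z),
\end{equation}
which holds for all $z,w\in\C^4$.

Let $\tau$ be a root of $\tau^2+3\tau+1$, and consider the real points
\[
a=(\tau,\tau,\tau,\tau^{-9}),\qquad
b=(\tau^{-1},\tau^{-1},\tau^{-1},\tau^{9}).
\]
At each of them, $v_1,v_2,v_3,s$ vanish and form local coordinates.
Differentiating \eqref{syz} with respect to $v_1,v_2,v_3$ gives
$L_j(a)=L_j(b)=0$.  In addition $1-a_j\bar b_j=0$.  So the right side
of \eqref{AB} vanishes to order at least three at $(z,w)=(a,b)$.

On the other hand, $A=sI+m\Gamma$ and $B=\mu m(-sI+\Gamma)$.  The
linear part of $\Gamma$ in these coordinates is $S/100$, and
$(\mu m)(a)\overline{(\mu m)(b)}=1$.  The quadratic part of the left
side of \eqref{AB} is therefore
\[
\frac1{50}\Big(\overline{s(w)}\,S(z)+s(z)\,S(w)^*\Big),
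\]
which is not zero.  This contradiction proves (b).  \qed

\section{Proof of Theorem \ref{degrees}}

Suppose $p$ has degree at most $(n,1,1)$ and no zeros in $\D^3$.  It is
a limit of polynomials $p(rz)+\delta z_1^nz_2z_3$ of degree exactly
$(n,1,1)$ with no zeros on $\cD^3$.  So $\tilde p/p\in\SA$ by Theorem
\ref{knese}.

For the converse we need examples of degree $(2,2,1)$ and
$(1,1,1,1)$.  Let $\Sigma_{\mbf{k}}$ be the cone of functions
$\sum|A_i|^2$ on the torus, where the $A_i$ are polynomials of degree
at most $\mbf{k}$.  This cone is closed, since the integral of such a
sum bounds its Gram matrix.  Knese \cite{K2} reduced the search for
examples to finding a positive $|a|^2-|b|^2$ outside
$\Sigma_{\mbf{k}}$.  We do this by linearizing at a point where
$|a|=|b|$.

\begin{lemma}\label{linear}
Let $\mbf{k}=(k_1,\dots,k_e)$ and $\mu=z_1^{k_1}$.  Suppose that
$\alpha,\beta$ are polynomials of degree at most $\mbf{k}$, and that
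\[
t=2\re(\alpha+\bar\mu\beta)
\]
is nonnegative on $\T^e$ but not in $\Sigma_{\mbf{k}}$.  Then there is
a $p$ of degree at most $(\mbf{k},1)$, with no zeros on $\cD^{e+1}$,
such that $\tilde p/p\notin\SA$.
\end{lemma}

\begin{proof}
After adding a small constant to $\alpha$, we may assume $t>0$.  Let
$a=1+\epsilon\alpha$ and $b=\mu-\epsilon\beta$.  On $\T^e$,
\[
|a|^2-|b|^2=\epsilon t+\epsilon^2(|\alpha|^2-|\beta|^2).
\]
For small $\epsilon>0$ this is positive and lies outside
$\Sigma_{\mbf{k}}$, and $a$ has no zeros on $\cD^e$.  By the maximum
principle $|b|<|a|$ on $\cD^e$, so $p=a+z_{e+1}b$ has no zeros on
$\cD^{e+1}$.

We have $\tilde p=\tilde b+z_{e+1}\tilde a$.  If $\tilde p/p$ were in
$\SA$, then restricting the identity in Theorem \ref{bounds} to
$\T^e\times\{0\}$ would give $|a|^2-|b|^2\in\Sigma_{\mbf{k}}$.
\end{proof}

A real trigonometric polynomial of degree at most $\mbf{k}$ has the
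form required in the lemma as soon as no frequency in it has entries
of opposite signs among the places $2,\dots,e$.

\subsection*{Degree $(2,2,1)$}
For $e=2$ the condition just stated is vacuous.  Motzkin's polynomial
\[
M(x,y)=x^4y^2+x^2y^4+1-3x^2y^2
\]
is nonnegative and is not a sum of squares of real polynomials
\cite{Mo}.  Substituting $z_1=(1+ix)/(1-ix)$ and $z_2=(1+iy)/(1-iy)$
turns
\[
t=\frac{M(x,y)}{(1+x^2)^2(1+y^2)^2}
\]
into a nonnegative trigonometric polynomial of degree at most $(2,2)$.
If $t$ were in $\Sigma_{(2,2)}$, clearing denominators would write $M$
as a sum of squares.  So Lemma \ref{linear} applies.

\subsection*{Degree $(1,1,1,1)$}
Here the condition on frequencies matters.  We adapt Hilbert's method
of prescribing zeros and counting dimensions \cite{Hi}.  Let $\mc{E}$
be the space of real trigonometric polynomials of degree at most
$\mbf{1}=(1,1,1)$ that contain none of the six monomials
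$z_1^j(z_2z_3)^{\pm1}$.  Its dimension is $21$.

\begin{claim}
Some nonnegative element of $\mc{E}$ is not in $\Sigma_{\mbf{1}}$.
\end{claim}

\begin{proof}[Proof of Claim]
Set
\[
u=z_1(z_2+z_3)-\sqrt2,\qquad v=z_2-z_3-i\sqrt2\,z_1 .
\]
Every Hermitian form in $u,v$ belongs to $\mc{E}$.  The polynomials
$u,v$ cut out, with independent differentials, the curve
\[
z_2=\frac{z_1^{-1}+iz_1}{\sqrt2},\qquad
z_3=\frac{z_1^{-1}-iz_1}{\sqrt2}.
\]
It meets $\T^3$ exactly when $z_1^4=1$.  At these four points,
$(z_2,z_3)$ takes the four values $(\pm e^{i\pi/4},\pm e^{-i\pi/4})$,
and $d\log z_2/d\log z_1=\pm i$ along the curve.  The last ratio is not
real, so no nonzero vector tangent to $\T^3$ is tangent to the curve.
Thus $t_0=|u|^2+|v|^2$ has exactly four zeros on $\T^3$, with positive
definite Hessian at each.

Let $\mc{E}_0\subset\mc{E}$ consist of the elements that vanish,
together with their gradients, at these four points.  Then
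$\dim\mc{E}_0\ge21-16=5$, and all elements of $\mc{E}_0$ near $t_0$ are
nonnegative.  It suffices to show that $\mc{E}_0\cap\Sigma_{\mbf{1}}$
lies in a space of dimension four.

The functions $1,z_2,z_3,z_2z_3$ take independent values at the four
points.  So the polynomials of degree at most $\mbf{1}$ that vanish at
all four form a space of dimension four.  A basis is given by $u$, $v$
and
\[
\tilde u=z_2+z_3-\sqrt2\,z_1z_2z_3,\qquad
\tilde v=z_1(z_3-z_2)+i\sqrt2\,z_2z_3 .
\]
Hence any $t\in\mc{E}_0\cap\Sigma_{\mbf{1}}$ is a sum of terms
$|A+\tilde B|^2$ with $A,B$ in the span of $u,v$.  Expanding,
\[
t=h(u,v)+2\re\big(z^{-\mbf{1}}Q(u,v)\big)
\]
for a Hermitian form $h$ and a complex quadratic form $Q$.  The
coefficient of $(z_2z_3)^{-1}$ in this expression is
$z_1^{-1}Q(-\sqrt2,-i\sqrt2\,z_1)$.  It vanishes because $t\in\mc{E}$,
and so $Q=0$.  The Hermitian forms $h$ make up a real space of
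dimension four, as required.
\end{proof}

Replacing $z_3$ by $\bar z_3$ preserves nonnegativity and the cone
$\Sigma_{\mbf{1}}$.  It turns the element found in the Claim into one
containing no monomial $z_1^j(z_2\bar z_3)^{\pm1}$.  Lemma \ref{linear}
now gives an example of degree at most $(1,1,1,1)$.

\subsection*{The remaining assertions}
Suppose $\mbf{n}$ is not a permutation of any $(n,1,1)$.  After
reordering the variables, $\mbf{n}\ge\mbf{m}$, where $\mbf{m}$ is
either $(2,2,1)$ or $(1,1,1,1,0,\dots,0)$.  Let $p_0$ be the
corresponding example, and put
\[
p_1=p_0\prod_j(1+z_j)^{n_j-m_j}.
\]
Reflecting $p_1$ at degree $\mbf{n}$ and $p_0$ at degree $\mbf{m}$, we
have $\tilde p_1/p_1=\tilde p_0/p_0\notin\SA$.  Since $\SA$ is closed
under pointwise limits, $p_1(rz)$ is an example with no zeros on
$\cD^d$ when $r<1$ is close to $1$.  The same closedness shows that the
set of examples is open.

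Finally, let $g$ be our example of degree at most $(2,2,1)$, and form
$\Phi$ from it as in the proof of Theorem \ref{sharp}(a).  For
$w\in\T\setminus\{1\}$, the slice $\Phi(\cdot,w)$ is $g$ composed with
an automorphism in each variable.  It is therefore again of the form
$\tilde p/p$, where $p$ has degree at most $(2,2,1)$ and no zeros on
$\cD^3$.  Claim \ref{slice}, with $\chi=(z_1z_2z_3)^N$, completes the
proof.  \qed

\section{Can the factor be rational?}

One natural strengthening of Theorem \ref{inner} is not settled here.
Is every rational inner function $\Theta$ a quotient of two
\emph{rational} inner functions in $\SA$?  Theorem \ref{sharp}(a) shows
that the denominator would sometimes need boundary singularities of its
own.

The proof of Theorem \ref{regular} uses regularity only to produce a
finite contractive realization of a small multiple of $\Theta$, and to
make $\chi$ regular.  So the answer is yes for every $\Theta$ such that
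$\epsilon\Theta$ has a finite contractive realization for some
$\epsilon>0$.  We do not know whether this always happens.

\end{document}
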